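\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Ass}{Ass}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Katzman's example by evaluation at four points]
{Infiniteness of $\bigcup_e \Ass F^e(M)$ by evaluation at four points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a field of characteristic $p>0$, and let $M$ be the quotient of
the hypersurface $k[t,x,y]/(xy(x-y)(x-ty))$ by the ideal $(x,y)$. Katzman
proved that the $k[t]$-torsion of the modules $F^e(M)$ cannot be removed by
inverting one non-zero polynomial, and that $\bigcup_e\Ass F^e(M)$ has
infinitely many maximal elements. We give a shorter proof, which comes down
to comparing the values of two binary forms at four points. It needs no
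presentation matrix, determinant or induction, and it also gives Katzman's
later two-parameter version of the theorem.
\end{abstract}

\maketitle

\section{Introduction}

A ring will mean a commutative Noetherian ring with $1$. We fix a prime $p$
and write $q=p^e$, where $e$ runs through the positive integers.

For a ring $R$ of characteristic $p$, the \emph{Peskine--Szpiro functor}
$F^e$ is extension of scalars along the map $R\to R$, $r\mapsto r^q$. On a
presentation matrix it acts by raising every entry to the $q$th power. We
will apply it only to cyclic modules, where this reads
\[
F^e\bigl(R/(r_1,\dots,r_n)\bigr)=R/(r_1^q,\dots,r_n^q).
\]
Tight closure, for which the standard reference is \cite{HH}, appears below
only as motivation.

Our purpose is to give a simple proof of the main result of \cite{Kat1},
namely Theorem~12 of that paper together with its consequence for associated
primes in Remark~13. Section~2 recalls the problem and the earlier proofs.
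Section~3 contains the new proof and uses no result from Section~2.

\section{The localization problem and earlier work on
$\bigcup_e\Ass F^e(M)$}

Let $N\subset M$ be finitely generated $R$-modules. By \cite{AHH}, forming
the tight closure of $N$ in $M$ commutes with inverting any multiplicative
system that misses all the primes in $\bigcup_e\Ass F^e(M/N)$. In
\cite{Kat1} M.~Katzman reduced the localization problem further under the
hypothesis that such sets have finitely many maximal elements, and he then
showed that this hypothesis can fail. His example is the family of ideals
\[
I_q=\bigl(x^q,\ y^q,\ xy(x-y)(x-ty)\bigr)\subset k[t,x,y].
\]
Primary decompositions of these ideals were found in \cite{SmS}. Examples
over $F$-regular hypersurfaces followed in \cite{SiS}, and the localization
problem itself was answered in the negative in \cite{BM}.

Katzman has given two proofs for his example. Both rest on the polynomial
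\[
\tau_q=\frac{t^q-t}{t^2-t}=1+t+\dots+t^{q-2}.
\]
The proof in \cite{Kat1} begins with a lemma that finds generators of
$(x^{q-1},y^{q-1}):(x-y)$. It then makes three separate calculations with
the element $g=xy^{q-1}(x-y)$, showing that $\tau_qg\in I_q$, that
$g\notin I_q$, and that $\tau_q$ divides every $d\in k[t]$ with $dg\in I_q$.
The proof in \cite[\S2]{Kat2} is the simplest earlier one known to us. It
presents the part of degree $q+1$ of the quotient by a tridiagonal matrix of
size $q-2$, and identifies the determinant by induction, using a three-term
recurrence.

We keep Katzman's $g$ and $\tau_q$, and we count the roots of $\tau_q$ as in
\cite[Lemma~1.1]{Kat2}. Our starting point is the second of his three
calculations, where he restricts a supposed relation to the four lines in
order to reach a contradiction. What we add is the observation that the
conditions obtained by restriction are \emph{sufficient} for membership in
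$I_q$, as well as necessary. Applied to $dg$ with $d$ unknown, they become
the single equation
\[
a\,(t^q-t)=d\,(t^2-t),\qquad a\in k[t].
\]
This gives the conclusions of all three calculations at once, without the
lemma on the colon ideal. It also produces $\tau_q$, which in both earlier
proofs is written down in advance and then verified.

\section{The set $\bigcup_e\Ass F^e(M)$ over a family of four lines}

Let $k$ be any field of characteristic $p$, and put
\[
A=k[t],\qquad R=A[x,y],\qquad f=xy(x-y)(x-ty).
\]
A \emph{form} is an element of $R$ that is homogeneous in $x$ and $y$. We
write $R_f=R/(f)$ and $M_f=R_f/(x,y)R_f$, and we take $F^e$ over $R_f$. Thus
\[
F^e(M_f)=R/I_q,\qquad I_q=(x^q,y^q,f).
\]

\begin{definition}[\cite{Kat1}]
We say that $A$-modules $N_1,N_2,\dots$ have \emph{finite $A$-torsion} if
one can choose a single $a\in A\setminus\{0\}$ for which every $N_i[1/a]$ is
torsion free over $A[1/a]$.
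\end{definition}

Our one tool is the factor theorem, in the following form.

\begin{lemma}\label{points}
A form $H\in R$ is divisible by $f$ if and only if it vanishes at the four
points $(x,y)=(1,0),\ (0,1),\ (1,1),\ (t,1)$.
\end{lemma}

\begin{proof}
Let $m$ be the degree of $H$. Then $y$ divides $H$ exactly when
$H(x,0)=x^mH(1,0)$ is zero. For $c\in A$, the element $x-cy$ divides $H$
exactly when $H(cy,y)=y^mH(c,1)$ is zero. Finally, $y$, $x$, $x-y$ and
$x-ty$ are pairwise coprime in the factorial ring $R$.
\end{proof}

\begin{theorem}[Katzman]\label{main}
The modules $\{F^e(M_f)\}_e$ do not have finite $A$-torsion, and the set
$\bigcup_e\Ass F^e(M_f)$ contains infinitely many maximal ideals of $R_f$.
\end{theorem}

\begin{proof}
Let $g=xy^{q-1}(x-y)$ and $\tau_q=(t^q-t)/(t^2-t)$. We claim that
\begin{equation}\label{colon}
I_q:g=(x,y,\tau_q).
\end{equation}
Since $yg\in(y^q)$ and $(x-ty)g=y^{q-2}f$, the left side contains
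$(y,x-ty)=(x,y)$. So we only have to find the $d\in A$ with $dg\in I_q$.

The form $dg$ has degree $q+1$. Hence it lies in $I_q$ if and only if it is
congruent modulo $f$ to a form of degree $q+1$ in $(x^q,y^q)$, that is, to
some
\[
H=a_0x^{q+1}+a_1x^qy+a_2xy^q+a_3y^{q+1},\qquad a_i\in A.
\]
By Lemma~\ref{points}, this congruence holds if and only if $H$ and $dg$
agree at $(1,0)$, $(0,1)$, $(1,1)$ and $(t,1)$. Taken in this order, each
simplified by the ones before it, the four conditions are
\begin{equation}\label{four}
a_0=0,\qquad a_3=0,\qquad a_2=-a_1,\qquad a_1(t^q-t)=d\,(t^2-t).
\end{equation}
They have a solution in $A$ if and only if $\tau_q$ divides $d$. This proves
\eqref{colon}.

In an algebraic closure of $k$, the roots of $\tau_q$ are the $q-2$ elements
of $\mathbb F_q\setminus\{0,1\}$. Therefore infinitely many monic
irreducible $\pi\in A$ divide some $\tau_q$. If $\pi$ divides $\tau_q$, then
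by \eqref{colon} the class of $(\tau_q/\pi)g$ in $F^e(M_f)$ has as its
annihilator the maximal ideal $(x,y,\pi)$. This proves the second assertion.
Given $a\in A\setminus\{0\}$, choose such a $\pi$ that does not divide $a$.
The corresponding class is killed by $\pi$ and by no power of $a$, so it is
a non-zero torsion element of $F^e(M_f)[1/a]$. This proves the first.
\end{proof}

\begin{remark}
The equations \eqref{four} explain where the torsion comes from. Up to a
factor in $A$, the only form of degree $q+1$ in $(x^q,y^q)$ that vanishes on
the three fixed lines is
\[
x^qy-xy^q=y\prod_{\lambda\in\mathbb F_q}(x-\lambda y).
\]
The class of $g$ is supported at those values of $t$ for which the moving
line $x=ty$ becomes one of the other $q-2$ lines in this product.
\end{remark}

The determinantal proof was given for a slightly more general statement than
Theorem~\ref{main}. We finish by checking that evaluation gives that
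statement too.

\begin{remark}
Now let $k$ have any characteristic, and take $A=k[s,t]$, $R=A[x,y]$,
$f=xy(x-y)(sx-ty)$ and $I_n=(x^n,y^n,f)$. Theorem~2.1 of \cite{Kat2} says
that $\bigcup_{n\in\mathcal S}\Ass R/I_n$ is infinite for every infinite set
$\mathcal S$ of positive integers, provided that in characteristic $p$ the
set $\mathcal S$ contains infinitely many powers of $p$.

Lemma~\ref{points} holds with $(t,s)$ as the fourth point. Indeed, $sx-ty$
is a prime element that does not divide $s$, and a form $H$ of degree $m$
satisfies $s^mH\equiv y^mH(t,s)$ modulo $sx-ty$. For $n\ge2$ and
$g=xy^{n-1}(x-y)$, the first three equations in \eqref{four} are unchanged.
After cancelling $st(t-s)$, the last one becomes
\[
a_1\tau_n=d\,s^{n-2},\qquad\text{where }\
\tau_n=\frac{t^{n-1}-s^{n-1}}{t-s}.
\]
As $s$ does not divide $\tau_n$, we get $(I_n:g)\cap A=\tau_nA$. The ideal
$I_n:g$ is homogeneous in $x,y$ and contains $x^n$ and $y^n$, so its minimal
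primes are the ideals $(x,y,\pi)$ with $\pi$ an irreducible factor of
$\tau_n$. They are associated to $R/I_n$, because $R/(I_n:g)$ embeds in
$R/I_n$.

Whenever $n-1\ne0$ in $k$, the polynomial $\tau_n$ is squarefree of degree
$n-2$. There are arbitrarily large such $n$ in $\mathcal S$, so infinitely
many primes $(x,y,\pi)$ occur.
\end{remark}

\end{document}
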